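# Self-dual blended extensions by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We give a short proof of Bertrand's theorem that the self-dual blended extensions in a neutral tannakian category form a non-empty torsor. Blended extensions are realized as an affine space of representations on one vector space. Duality acts linearly, so the mean of a blended extension and its dual is self-dual. The same formula yields the application to monodromy groups.*

*Keywords: blended extensions; tannakian categories; unipotent representations.*

Grothendieck [G] showed that the blended extensions (*extensions panachées*) of two given extensions form a torsor, when there are any. In §1 we write them as block triangular matrices. This is a familiar device (compare [Dw] and [E], §2), and it makes the torsor an affine space modulo translations.

The main theorem of Bertrand's paper [B] says that the self-dual blended extensions form a non-empty subtorsor. His proof, the only one we know of, attaches an obstruction class to each blended extension, finds its parity and its variation under translation, and subtracts half of it. Duality exchanges the rows and columns of Grothendieck's diagram, so these steps require a comparison of two constructions of the torsor ([B], Lemme 3 and Appendice). In §2 we replace all this by the mean $\frac12(\rho+\rho^\dagger)$ of a representation and its contragredient. The only result we quote in the proof is the identification of the category with a category of representations. For related criteria on vector bundles, with a middle graded piece of rank 0 or 1, see [H] and [CH].

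In §3 we deduce Bertrand's computation of the last step of the monodromy group. That application needs two qualifications, which are explained in the appendix. They do not affect the main theorem.

## §1. Background on blended extensions

Let $\mathbf T$ be a neutral tannakian category over a field $k$ of characteristic zero. A fibre functor identifies $\mathbf T$, as a tensor category, with the finite-dimensional representations of an affine $k$-group scheme $G$ ([DM], Theorem 2.11). The groups $\mathrm{Hom}$ and $\mathrm{Ext}=\mathrm{Ext}^1$ are taken in $\mathbf T$, while $\mathrm{Hom}_k$ denotes linear maps. Functions on $G$ are regular functions, and $g,h$ denote points of $G$ in any commutative $k$-algebra.

Fix two extensions
$$0\to A\xrightarrow{\,j\,}M_1\xrightarrow{\,\pi\,}N\to0,\qquad 0\to N\xrightarrow{\,\iota\,}M_2\xrightarrow{\,\varpi\,}B\to0 .$$
A *blended extension* of $M_2$ by $M_1$ is an object $M$ with morphisms $i:M_1\to M$ and $p:M\to M_2$ such that $pi=\iota\pi$ and the sequences
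$$0\to A\xrightarrow{\,ij\,}M\xrightarrow{\,p\,}M_2\to0,\qquad 0\to M_1\xrightarrow{\,i\,}M\xrightarrow{\,\varpi p\,}B\to0$$
are exact. Isomorphisms must commute with $i$ and $p$. We write $\mathrm{Extpan}(M_2,M_1)$ for the set of isomorphism classes, and *assume it non-empty*, as in [B].

An extension $C$ of $B$ by $A$ acts by Baer sum with $j_*C$. Explicitly,
$$M*C=(M\times_BC)/\{(\alpha,-\alpha):\alpha\in A\},$$
with $i$ and $p$ coming from the first factor.

Choose linear splittings $M_1=A\oplus N$ and $M_2=N\oplus B$. Put $V=A\oplus N\oplus B$, with the obvious inclusion $i:M_1\to V$ and projection $p:V\to M_2$. Let $X$ be the set of representations $\rho$ of $G$ on $V$ for which $i$ and $p$ are equivariant. Each of them is a blended extension, of the form
$$\rho=\begin{pmatrix}a&x&z\\0&n&y\\0&0&b\end{pmatrix},$$
where all entries except the corner $z$ are prescribed by $M_1$ and $M_2$. We regard $\mathrm{Hom}_k(B,A)$ as the corner of $\mathrm{End}_k(V)$.

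Let $Z$ be the vector space of functions $u:G\to\mathrm{Hom}_k(B,A)$ satisfying
$$u(gh)=a(g)u(h)+u(g)b(h).$$
Let $Z_0$ be the subspace of the functions $fb-af$, with $f\in\mathrm{Hom}_k(B,A)$. As usual, $u\mapsto C_u=\begin{pmatrix}a&u\\0&b\end{pmatrix}$ identifies $Z/Z_0$ with $\mathrm{Ext}(B,A)$.

**Lemma 1** (cf. [G], 9.3.8): *$X$ is an affine space with direction $Z$, and $\mathrm{Extpan}(M_2,M_1)=X/Z_0$. Moreover $\rho*C_u\simeq\rho+u$.*

*Proof.* Given a blended extension $M$, lift the summand $B$ of $M_2$ linearly to $M$. This identifies $M$ with $V$, compatibly with $i$ and $p$. Hence every class comes from $X$.

A matrix $\rho$ as above is a representation exactly when
$$z(gh)=a(g)z(h)+z(g)b(h)+x(g)y(h).$$
The last term is prescribed, so the solutions form a coset of $Z$.

The linear maps $F:V\to V$ with $Fi=i$ and $pF=p$ are the automorphisms $1+f$, with $f\in\mathrm{Hom}_k(B,A)$. Conjugation by $1+f$ sends $\rho$ to $\rho+fb-af$, so the isomorphism classes are the cosets of $Z_0$.

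Finally, $(v,(\alpha,\beta))\mapsto v+\alpha$ induces an isomorphism from $\rho*C_u$ to $\rho+u$. ∎

## §2. Self-dual blended extensions

Write $\check E$ for the dual of $E$ and ${}^tf$ for the transpose of $f$. We take the hypotheses of [B], §2. Thus $\mathrm{Hom}(N,A)=0$, and we are given a sign $\varepsilon=\pm1$ and isomorphisms
$$\lambda:A\to\check B,\qquad \phi:N\to\check N,\qquad \Phi:M_1\to\check M_2,$$
where ${}^t\phi=\varepsilon\phi$, and $\Phi$ induces $\lambda$ on $A$ and $\phi$ on $N$. By duality, $\mathrm{Hom}(B,N)=0$ as well. We identify $A$ with $\check B$ through $\lambda$, and view morphisms to a dual as invariant bilinear forms.

A blended extension $M$ is *self-dual* if $\Phi$ extends to a morphism $\psi:M\to\check M$ inducing $\varepsilon\,{}^t\lambda$ on $B$. In other words, $M$ carries an invariant bilinear form $\psi$ such that
$$\psi(im,v)=\Phi(m,pv),\qquad \psi(v,ij\alpha)=\varepsilon\,\alpha(\varpi pv)\tag{1}$$
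for all $m\in M_1$, $v\in M$ and $\alpha\in A$. Let $\mathrm{Extpanaut}(M_2,M_1,\Phi)$ be the set of self-dual classes. Let $\mathrm{Ext}_\pm(B,\check B)$ be the group of classes $C\in\mathrm{Ext}(B,\check B)$ with $\check C=\pm C$.

**Theorem 1** ([B], Théorème 1): *The set $\mathrm{Extpanaut}(M_2,M_1,\Phi)$ is non-empty, and the action $*$ makes it a torsor under $\mathrm{Ext}_\varepsilon(B,\check B)$. Hence it is all of $\mathrm{Extpan}(M_2,M_1)$ when $\mathrm{Ext}(B,\check B)=\mathrm{Ext}_\varepsilon(B,\check B)$, and a single point when $\mathrm{Ext}(B,\check B)=\mathrm{Ext}_{-\varepsilon}(B,\check B)$.*

*Proof.* Choose any linear splitting $M_2=N\oplus B$, and give $M_1$ the dual splitting by means of $\Phi$. On $V$, the form
$$\langle\alpha+\nu+\beta,\ \alpha'+\nu'+\beta'\rangle=\alpha(\beta')+\phi(\nu,\nu')+\varepsilon\,\alpha'(\beta)$$
is then non-degenerate, $\varepsilon$-symmetric, and satisfies (1). Let $F^*$ denote the adjoint of $F$ for this form. For any function $r:G\to\mathrm{End}_k(V)$, put
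$$r^\dagger(g)=r(g^{-1})^*.$$
This is a *linear* involution on the space of such functions. It takes a representation to its contragredient, realized on $V$.

**Lemma 2:** *Let $\rho\in X$ and $u\in Z$.*

*i) $\rho^\dagger$ belongs to $X$.*

*ii) $\rho$ is self-dual if and only if $\rho$ and $\rho^\dagger$ are isomorphic blended extensions.*

*iii) The dual of the extension $C_u$ is $C_{\varepsilon u^\dagger}$.*

*Proof of Lemma 2.* i) We have $\langle im,v\rangle=\Phi(m,pv)$, so $i$ and $p$ are transposes of each other, the pairing $\Phi$ being perfect and invariant. If one of them is equivariant for $\rho$, the other is therefore equivariant for $\rho^\dagger$.

ii) Write a bilinear form on $V$ as $\psi(v,w)=\langle Fv,w\rangle$. It is $\rho$-invariant exactly when $F\rho=\rho^\dagger F$. It satisfies (1) exactly when $Fi=i$ and $\varpi pF=\varpi p$. An isomorphism of blended extensions $\rho\to\rho^\dagger$ has these three properties. Conversely, if $F$ has them, the equivariant map $pF-p$ kills $M_1$ and has image in $N$. Since $\mathrm{Hom}(B,N)=0$, we get $pF=p$, and $F$ is such an isomorphism.

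iii) The dual of $C_u$ is a representation on $\check B\oplus\check A=A\oplus B$ with corner ${}^tu(g^{-1})$. The definition of the form gives $f^*=\varepsilon\,{}^tf$ for $f\in\mathrm{Hom}_k(B,A)$, so this corner is $\varepsilon u^\dagger(g)$. ∎

*End of the proof of Theorem 1.* Take any $\rho\in X$. Since $X$ is an affine space containing $\rho$ and $\rho^\dagger$, it contains
$$\sigma=\tfrac12(\rho+\rho^\dagger).$$
We have $\sigma^\dagger=\sigma$, so $\sigma$ is self-dual.

Every class of blended extensions is that of $\sigma*C_u\simeq\sigma+u$ for a unique class $C_u\in\mathrm{Ext}(B,\check B)$. As $(\sigma+u)^\dagger=\sigma+u^\dagger$, it is self-dual if and only if $u^\dagger\equiv u\pmod{Z_0}$, that is, $\check C_u=\varepsilon C_u$. This proves the torsor property. The two special cases follow, since $\mathrm{Ext}_+\cap\mathrm{Ext}_-=0$. ∎

*Remarks.* 1) By the proof of Lemma 2, an invariant form $\psi$ satisfies (1) exactly when it differs from $\langle\,,\rangle$ by a form pulled back from $B$. In that case so does $\frac12(\psi+\varepsilon\,{}^t\psi)$. A self-dual $M$ thus has $\varepsilon$-symmetric self-dualities, and they form a torsor under the invariant $\varepsilon$-symmetric forms on $B$. This is Lemme 4 of [B].

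2) For $u\in Z$, the function $c=ub^{-1}$ is an ordinary cocycle with values in $\check B\otimes\check B$. Transposing the identity $u(g^{-1})=-a(g)^{-1}c(g)$ gives
$$u^\dagger b^{-1}=-\varepsilon\,{}^tc.\tag{2}$$
Hence $\mathrm{Ext}_+(B,\check B)\simeq\mathrm{Ext}(\mathbf 1,\Lambda^2\check B)$ and $\mathrm{Ext}_-(B,\check B)\simeq\mathrm{Ext}(\mathbf 1,\mathrm{Sym}^2\check B)$, as in Lemme 5 of [B].

3) The proof works in any characteristic other than 2. The hypothesis $\mathrm{Hom}(N,A)=0$ served only to obtain $pF=p$. It can be dropped if a self-duality is required to induce $\varepsilon\,{}^t\Phi$ on $M_2$.

## §3. Application to unipotent representations

We keep the hypotheses of §2. Let $K\subset H\subset L$ be the kernels of the actions of $G$ on $M_2$, on $N\oplus B$ and on $B$. By duality, $K$ acts trivially on $M_1$, and $L$ acts trivially on $A$.

For a blended extension $M$ given by $\rho\in X$, the monodromy group $G_M=\rho(G)$ has the unipotent subgroups
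$$W_{-1}G_M=\rho(H),\qquad W_{-2}G_M=\rho(K).$$
The function $z$ is additive on $K$, and $y$ is additive on $H$. We may thus identify $W_{-2}G_M$ with the subspace $z(K)$ of $\mathrm{Hom}_k(B,\check B)$, and $W_{-1}G_M/W_{-2}G_M$ with the subspace $y(H)$ of $\mathrm{Hom}_k(B,N)$.

For an extension $\delta=C_u$, the function $u$ is additive on $L$. We put
$$W_{-1}G_\delta=u(L),\qquad W_{-2}G_\delta=u(K).$$
These spaces depend only on the class of $\delta$. Finally, let $S_\pm$ be the space of $f\in\mathrm{Hom}_k(B,\check B)$ with ${}^tf=\pm f$.

**Theorem 2** (cf. [B], Théorème 2): *Assume $N\ne0$, and let $M$ be a blended extension with $W_{-1}G_M/W_{-2}G_M=\mathrm{Hom}_k(B,N)$.*

*i) If $M$ is self-dual, then $W_{-2}G_M=S_{-\varepsilon}$.*

*ii) For any such $M$, exactly one $\delta\in\mathrm{Ext}_{-\varepsilon}(B,\check B)$ makes $M'=M*\delta$ self-dual, and*
$$W_{-2}G_{M'}=S_{-\varepsilon},\qquad W_{-2}G_\delta\subset W_{-1}G_\delta\subset S_\varepsilon,\qquad W_{-2}G_M=W_{-2}G_{M'}\oplus W_{-2}G_\delta .$$

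*Proof.* Put $u=\frac12(\rho^\dagger-\rho)$. Then $u^\dagger=-u$ and $\rho+u=\sigma$, so $\delta=C_u$ has the required property. It is unique by Theorem 1, because $\mathrm{Ext}_+\cap\mathrm{Ext}_-=0$.

On $L$, additivity gives $u^\dagger=-\varepsilon\,{}^tu$, so $u(L)\subset S_\varepsilon$. Likewise, $\sigma^\dagger=\sigma$ shows that the corner $z'=z+u$ of $\sigma$ maps $K$ into $S_{-\varepsilon}$. On $K$, therefore, $z'$ and $-u$ are the two components of $z$ in $S_{-\varepsilon}\oplus S_\varepsilon$. For (ii), it remains only to show that $z(K)$ contains $S_{-\varepsilon}$.

For this we use commutators, as in [B], Lemme 6 (see also [E], Theorem A(d)). Take two points of $W_{-1}G_M$ over an algebraic closure of $k$, with superdiagonal entries $(x,y)$ and $(x',y')$. Their commutator lies in $W_{-2}G_M$ and has corner $xy'-x'y$. The invariance of $\Phi$ gives $(x\nu)(\beta)=-\phi(\nu,y\beta)$, and similarly for $(x',y')$. The corner is thus the bilinear form
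$$(\beta,\beta')\mapsto\phi(y\beta,y'\beta')-\phi(y'\beta,y\beta').$$
Choose $\nu,\nu'\in N$ with $\phi(\nu,\nu')=1$. By hypothesis we may take $y=\alpha\otimes\nu$ and $y'=\alpha'\otimes\nu'$ for any $\alpha,\alpha'\in\check B$. We obtain the forms $\alpha\otimes\alpha'-\varepsilon\,\alpha'\otimes\alpha$, which span $S_{-\varepsilon}$. This proves (ii), and (i) is the case $\delta=0$. ∎

## Appendix

Our Theorem 2 differs in two respects from the statement in the arXiv version of [B].

First, the condition $N\neq0$ is not stated there. It is necessary: for $N=0$, $\varepsilon=-1$ and $M=\mathbf 1\oplus\mathbf 1$, the group $G_M$ is trivial, whereas $S_+=k$.

Second, [B] identifies $W_{-2}G_\delta$ with $W_{-1}G_\delta$, and treats it in the proof as the image of $K$. Under the hypotheses of Theorem 2, this is correct *if $N$ is semisimple and the representations $\mathrm{Hom}_k(B,N)$ and $S_\varepsilon$ have no common simple subquotient*. Indeed, $L/H$ is then a normal subgroup of the reductive image of $G$ in $\mathrm{GL}(N)$, so its unipotent quotient $u(L)/u(H)$ vanishes. The space $u(H)/u(K)$ vanishes too, being both an equivariant quotient of $H/K\simeq\mathrm{Hom}_k(B,N)$ and a subquotient of $S_\varepsilon$. For semisimple $N$, the condition on subquotients holds when $B$ has rank one, since $\mathrm{Hom}(N,A)=0$. It also holds when $A$ and $N$ are pure of different weights.

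In general the two groups differ. Take $\varepsilon=1$, $N=k$ with its standard form, $A=ke_1\oplus ke_2$ and $B=\check A$. Let $G$ be the group of block upper triangular isometries of $V$ with $n=1$ and $a=\mathrm{diag}(t,t^2)$, for $t\in\mathbf G_m$. Its tautological representation $\sigma$ is a self-dual blended extension. We have $\mathrm{Hom}(N,A)=0$ and $y(H)=\mathrm{Hom}_k(B,N)=A$.

Define an equivariant map $\theta:A\to S_+$ by $\theta(e_1)=0$ and $\theta(e_2)=e_1\otimes e_1$. Then $u=\theta(yb^{-1})\,b$ lies in $Z$, and $u^\dagger=-u$ by (2). For $M=\sigma-u$, Theorem 2 gives $\delta=C_u$ and $M'=\sigma$. Here $u(K)=0$, so $W_{-2}G_M=W_{-2}G_{M'}$. Yet the unipotent radical $u(L)$ of $G_\delta$ is the line spanned by $e_1\otimes e_1$. The direct sum formula must therefore be read with the image of $K$, as in §3.
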